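# Phase-matched stacks of narrow Si/SiGe quantum wells under shear strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shear strain allows a narrow Si/SiGe quantum well to produce a deterministic valley splitting without ultrasharp interfaces. However, such a well also exposes the electron to strong alloy disorder. Here, we show that sharing the electron among several narrow wells, spaced by twice the valley-coupling wavelength, preserves the deterministic coupling while averaging out the disorder. We keep the interface width, barrier composition, electric field and strain of a recent single-well proposal. A four-well stack then doubles the deterministic valley splitting to 0.66 meV and raises the ratio of deterministic to random coupling from 1.4 to 3.1. We also prove an upper bound on the square of this ratio, per unit thickness, for long-period Wiggle Wells of arbitrary waveform, and show that the stack exceeds it.

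---

Spin qubits in Si/SiGe quantum dots need a valley splitting that is large at every dot location [1]. In present devices, the valley coupling is mostly set by the random placement of Ge atoms, so some dots have almost no splitting [2,3]. The relevant figure of merit is $R=|\Delta_0|/\sigma_\Delta$, where $\Delta_0$ is the deterministic valley coupling and $\sigma_\Delta$ is the standard deviation of the random part. The probability of a very small splitting falls as $e^{-R^2}$ [3].

One way to increase $\Delta_0$ is to supply the short-wavelength $2k_0$ wave vector that joins the valleys directly. Superlattice barriers [4], phase-matched Ge spikes [5] and thin Ge caps [6] are predicted to give meV splittings in this way. All of them rely on nearly monolayer control of the Ge profile.

Shear strain opens a second channel [7,8], with wave vector $2k_1$ and the much longer wavelength $\lambda_1=1.60$ nm. It can be driven by a long-period Wiggle Well [8,9]. Numerical optimization of $R$ has led to an amplitude-modulated version of that structure [10]. Most recently, Soomro *et al.* [11] showed that a single narrow well also works. With interfaces four monolayers (ML) wide and a gate-induced strain $\varepsilon_{xy}=0.17\%$, they obtain a deterministic splitting of 0.33 meV and $R=1.4$. About 3% of dots would then still lie below 0.1 meV.

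In this work, we improve on both structures within the model of Ref. [11]. We first show that $R^2$ adds over layers that are in phase. We then bound what any Wiggle Well of period $\lambda_1$ can contribute, and find that narrow wells repeated with period $2\lambda_1$ contribute more. Finally, we give layer sequences for a finite electric field and estimate their tolerances.

Resonances at multiples of the Wiggle Well period have been noted before [9,12–14], generally as weaker companions of the main peak. What is new here is that, at full Ge contrast and once disorder is counted, the doubled period is the better choice.

## Results

### Adding wells in phase

For a ground-state envelope $\varphi_0(z)$ and Ge profile $n(z)$, the shear-induced coupling and its variance are [8,11]

$$
\Delta_0=-iC_1\varepsilon_{xy}\int dz\,\varphi_0^2\,e^{2ik_1z},\qquad
\sigma_\Delta^2=K\int dz\,\varphi_0^4\,n(1-n).\tag{1}
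$$

The constants $C_1$ and $K$ are given in Methods. The deterministic valley splitting is $2|\Delta_0|$.

We compare structures under a common growth constraint. The nominal Ge fraction $u(z)$ may take any value between 0 and $n_b=0.3$. It is then broadened, so that a step becomes the sigmoid of width $w$ used in Ref. [11]. Unless stated otherwise, $w=4$ ML $=0.543$ nm and $\varepsilon_{xy}=0.17\%$.

Divide the growth axis into cells, and let $p_j$ be the probability of finding the electron in cell $j$. Let $\Delta_j$ and $\sigma_j$ be given by Eq. (1), with the envelope restricted to that cell and normalized there. Then $\Delta_0=\sum_jp_j\Delta_j$ and $\sigma_\Delta^2=\sum_jp_j^2\sigma_j^2$. The Cauchy–Schwarz inequality gives

$$
R^2\le\sum_j|\Delta_j|^2/\sigma_j^2 .\tag{2}
$$

Equality holds when the $\Delta_j$ share a phase and $p_j\propto|\Delta_j|/\sigma_j^2$. Thus $N$ equivalent wells, equally occupied and spaced by a multiple of $\lambda_1$, increase $R$ by $\sqrt N$.

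For a periodic structure at zero field, we write $\rho\propto\varphi_0^2$ for the density, scaled to have unit mean. A thickness $h$ then contributes

$$
R^2=G\gamma h,\qquad
\gamma=\frac{|f|^2}{J},\qquad
f=\langle\rho\, e^{2ik_1z}\rangle,\qquad
J=\langle\rho^2n(1-n)\rangle .\tag{3}
$$

Here, brackets denote an average over one period, and $G=(C_1\varepsilon_{xy})^2/K=3.03\ \mathrm{nm^{-1}}$. The number $\gamma$ ranks heterostructures independently of the strain, the dot size and $C_1$. This is useful because published values of $C_1$ differ by an order of magnitude [15].

### Wiggle Wells and the doubled period

In Supplementary Note S1, we prove that every profile of period $\lambda_1$ allowed by the growth constraint satisfies

$$
\gamma<0.191,\qquad\text{or}\qquad R^2/h<0.58\ \mathrm{nm^{-1}}.\tag{4}
$$

The bound holds for any waveform and any mean Ge content. By Eq. (2), it also limits the wiggles of a modulated Wiggle Well [10], to leading order in the gradient of the modulation. We do not expect it to be tight: a full-contrast square wave with a near-optimal duty cycle gives $\gamma=0.143$.

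Now consider Si wells of width 1.44 nm, repeated with period $2\lambda_1=3.19$ nm. Solving for the ground state (Supplementary Note S2) gives

$$
\gamma=0.254,\qquad\text{or}\qquad R^2/h=0.77\ \mathrm{nm^{-1}}.\tag{5}
$$

This is 33% above the bound and 77% above the square-wave Wiggle Well. The short-period Wiggle Well is further behind, since the same broadening limits it to about $0.2\ \mathrm{nm^{-1}}$ (Supplementary Note S1).

The advantage comes from the kinetic energy. Modulating the envelope costs 641 meV at wave vector $2k_1$, but only 160 meV at $k_1$. In the doubled structure, the 180 meV barriers can therefore push the electron away from the Ge. The density is the square of the envelope, so a strong $k_1$ modulation generates the required $2k_1$ component. Relative to the square-wave Wiggle Well, $f$ rises from 0.105 to 0.113, while $J$ falls from 0.077 to 0.050.

The Ge profile itself need not contain the wave vector $2k_1$. For equal well and barrier widths it contains none, yet $f=0.094$. The advantage accordingly grows for broader interfaces. At $w=8$ ML, the doubled period gives $\gamma=0.048$, while every Wiggle Well has $\gamma<0.016$. Neglecting end and field corrections, four such cells give $R\approx1.4$. This matches the result of Ref. [11] with interfaces twice as wide.

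### Stacks in an electric field

The field $F_z=2$ mV/nm assumed in Ref. [11] detunes neighboring wells by 6.39 meV, which would localize the electron near the top of the stack. We cancel this detuning by making each well slightly wider than the one above, as in the chirped superlattices of quantum cascade lasers [16]. We also widen the two outer wells so that they are well occupied. Table I lists the resulting structures.

**Table I.** Layer sequences from top to bottom, with Si$_{0.7}$Ge$_{0.3}$ barriers in parentheses. $P$ is the fraction of dots with a splitting below 0.1 meV, and $E_g$ is the vertical subband gap. The first row uses values reported in Ref. [11]. The other rows use Eq. (1).

| Structure | Layers (nm) | $2\lvert\Delta_0\rvert$ (meV) | $\sigma_\Delta$ (μeV) | $R$ | $P$ | $E_g$ (meV) |
|---|---|---|---|---|---|---|
| Ref. [11] | 2.04 | 0.33 | 118 | 1.4 | $3\times10^{-2}$ | – |
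| One well, optimized | 1.47 | 0.72 | 197 | 1.8 | $3\times10^{-3}$ | – |
| Two wells | 1.320 (1.860) 1.428 | 0.74 | 156 | 2.4 | $5\times10^{-4}$ | 4.2 |
| Three wells | 1.320 (1.860) 1.386 (1.751) 1.548 | 0.70 | 125 | 2.8 | $1\times10^{-4}$ | 2.1 |
| Four wells | 1.320 (1.860) 1.386 (1.751) 1.501 (1.631) 1.682 | 0.66 | 106 | 3.1 | $3\times10^{-5}$ | 1.2 |

Narrowing a single well already doubles the splitting, but it also increases the disorder, and $R$ peaks near 1.8. Stacking removes this tradeoff. The four-well stack is 11 nm thick, similar to a conventional well. It has twice the splitting of the structure in Ref. [11] and less disorder.

The interior of this stack, between the outer well centers, spans 9.6 nm and contributes 7.1 to the sum in Eq. (2). Wiggles could contribute at most 5.5 over the same distance.

Since $R\propto\varepsilon_{xy}$, four wells reach $R=1.4$ at a strain of only 0.08%, within the range predicted for TiN stressors [17]. The Dresselhaus coefficient involves the same integral as $\Delta_0$ [11,12], so it rises from 0.43 to 0.92 meV nm.

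### Tolerances

A delocalized electron responds strongly to detuning between the wells. Table II shows the errors that reduce $R$ by about 5% (Supplementary Note S3).

**Table II.** Estimated tolerances.

| Number of wells | 2 | 3 | 4 |
|---|---|---|---|
| Field error (mV/nm) | 0.4 | 0.13 | 0.05 |
| Independent width errors, rms (nm) | 0.017 | 0.010 | 0.007 |

These requirements are demanding, particularly for four wells. However, detuning mainly changes the weights $p_j$, leaving the cell phases nearly fixed. For cells in phase and any weights, $\sum_jp_j|\Delta_j|\ge(\min_j|\Delta_j|/\sigma_j)\,\sigma_\Delta$. A detuned stack therefore falls back to single-well performance, $R\gtrsim1.5$.

Two wells are the most forgiving. Their single detuning can be canceled by adjusting the field, and $R$ stays above 2 over a range of roughly $\pm1$ mV/nm.

## Discussion

We have shown that phase-matched narrow wells give a more reproducible valley splitting than a single narrow well, at the same strain and interface width. Per unit thickness, they also outperform every long-period Wiggle Well allowed by the same growth constraint.

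Equations (2) and (4) are exact within the model, and Eq. (5) can be checked by substitution. Table I additionally uses perturbation theory for the field inside each cell and interpolation between tabulated cells. We estimate the resulting errors at a few percent. Terms omitted from Eq. (1) could shift $R$ by up to about 10%, so the values of $P$ are order-of-magnitude estimates. All numbers were evaluated by hand, and no simulations were performed.

We have not shown that the stack is optimal among all profiles, nor evaluated its $g$-factor. Structures with monolayer-scale features [4–6] can give larger splittings, but they lie outside our growth constraint. Beyond four wells, the subband gap falls below the 1 meV orbital energy assumed here. Two or three wells therefore appear to be the best first targets for growth.

## Methods

### Effective-mass theory

We adopt the model and parameters of Ref. [11]. The envelope is the ground state of

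$$
H_0=-D\partial_z^2+E_{\rm Ge}\,n(z)+eF_zz,\tag{6}
$$

where $z$ increases with depth, $D=\hbar^2/2m_l=41.41$ meV nm², and $E_{\rm Ge}=0.6$ eV. The barrier height is $V_0=n_bE_{\rm Ge}=180$ meV. We use $a=0.543$ nm, $k_0=0.83(2\pi/a)$ and $2k_1=4\pi/a-2k_0=3.934\ \mathrm{nm^{-1}}$.

In Eq. (1), $C_1=1.73$ eV and $K=E_{\rm Ge}^2a^3/16\pi l_t^2=2.86$ meV² nm, for a dot radius $l_t=20$ nm.

The profile $n$ is the convolution of $u$ with $w^{-1}\mathrm{sech}^2(2z/w)$. A Fourier component of wave vector $k$ is thereby multiplied by

$$
\kappa(k)=\frac{\pi kw/4}{\sinh(\pi kw/4)}.\tag{7}
$$

The Rician distribution [3] gives the probability of a splitting below $E_c$ as

$$
P=e^{-R^2-x}\sum_{j\ge0}\frac{R^{2j}}{j!}\sum_{k>j}\frac{x^k}{k!},\qquad x=\left(\frac{E_c}{2\sigma_\Delta}\right)^2.\tag{8}
$$

### Omitted terms

Reference [11] retains two small terms that Eq. (1) omits. Its gradient ($C_2$) term replaces $\varphi_0^2$ in $\Delta_0$ by $\varphi_0^2-0.032a^2(\partial_z\varphi_0)^2$. This raises our couplings by about 2%.

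Its direct $2k_0$ term receives a contribution of order $V_0\kappa(2k_0)\varphi_0^2(z_i)/2k_0$ from an interface at $z_i$, where $\kappa(2k_0)=0.0045$. We estimate a total of 0.03 meV if all interfaces happen to add in phase, compared with $|\Delta_0|=0.33$ meV for four wells.

---

# Supplementary information

## S1. Upper bound for Wiggle Wells

Here, we prove Eq. (4). Let $F_z=0$, and let $u$ have period $2\pi$ in $\theta=2k_1z$, with mean $\bar n=\delta n_b$. We write $\mathrm{sd}$ for the standard deviation over one period.

**Ge harmonics.** For $m\ne0$, the modulus of the Fourier coefficient $u_m$ is the mean of $u$ times a shifted cosine. It is largest when $u=n_b$ on the fraction $\delta$ of the period where that cosine is largest. Hence

$$
|n_m|\le\kappa_mB,\qquad B=\frac{n_b}{\pi}\sin\pi\delta,\tag{S1}
$$

where $\kappa_m=\kappa(2k_1m)=0.6494,\ 0.2344,\ 0.0656,\ 0.0163,\ 0.0038,\dots$ for $m=1,2,\dots$. Parseval's identity gives $\mathrm{sd}(n)^2\le0.963B^2$.

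**Envelope.** The ground state is smooth and positive, so we may write $\varphi_0\propto1+\chi$, with $\chi=\sum_{m\ne0}a_me^{im\theta}$ and $a_0=1$. We measure energies in units of $D(2k_1)^2=641$ meV, in which $E_{\rm Ge}$ equals $\alpha=0.936$. The Schrödinger equation at energy $\epsilon$ reads

$$
(m^2+\alpha\bar n-\epsilon)\,a_m=-\alpha\sum_{k\ne m}n_{m-k}\,a_k .\tag{S2}
$$

A constant trial function shows that $\epsilon\le\alpha\bar n$.

Define $A=\alpha B<0.0894$, $\xi=|a_1|$ and $\tau=\sum_{m\ge2}|a_m|$. Taking moduli in Eq. (S2), first for $m=1$ and then summed over $m\ge2$, gives

$$
\xi\le A\,(0.6495+0.2345\,\xi+0.716\,\tau),\qquad
\tau\le A\,(0.0672+0.212\,\xi+0.43\,\tau).\tag{S3}
$$

The constants in the first inequality bound $\kappa_1$, $\kappa_2$ and $\kappa_1+\kappa_3$. Those in the second bound $\sum_{m\ge2}\kappa_m/m^2$, $\sum_{m\ge2}(\kappa_{m-1}+\kappa_{m+1})/m^2$ and $(\kappa_1+\kappa_4)(\pi^2/6-1)$. Solving Eq. (S3) yields $\xi\le0.670A$ and $\tau\le0.084A$.

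**Density.** We have $\rho=(1+\chi)^2/\mathcal N$, with $\mathcal N\ge1$. Its first harmonic therefore obeys

$$
|f|\le2\xi+2(\xi+\tau)\tau\le1.265B.\tag{S4}
$$

Furthermore, $\mathrm{sd}(\chi)^2\le2(\xi^2+\tau^2)$ and $0\le\chi^2\le4(\xi+\tau)^2$. It follows that

$$
\mathrm{sd}(\rho)\le2\sqrt{2(\xi^2+\tau^2)}+2(\xi+\tau)^2\le1.884B.\tag{S5}
$$

**Disorder.** Let $\mu=n(1-n)$. Since $|d\mu/dn|\le1$, we have $\mathrm{sd}(\mu)\le\mathrm{sd}(n)\le0.982B$. Two applications of the Cauchy–Schwarz inequality give

$$
J\ge\frac{\langle\mu\rho\rangle^2}{\langle\mu\rangle},\qquad
\langle\mu\rho\rangle\ge\langle\mu\rangle-\mathrm{sd}(\mu)\,\mathrm{sd}(\rho)\ge\langle\mu\rangle-1.851B^2.\tag{S6}
$$

The mean is $\langle\mu\rangle=\bar n(1-\bar n)-\mathrm{sd}(n)^2\ge(X-0.963)B^2$, where

$$
X=\frac{\bar n(1-\bar n)}{B^2}=\frac{\pi^2\delta(1-n_b\delta)}{n_b\sin^2\pi\delta}.\tag{S7}
$$

The function $\ln X$ is convex on $(0,1)$, because $\pi^2/\sin^2\pi\delta\ge\max(\delta^{-2},\pi^2)$. Its unique minimum lies at $\delta\approx0.39$ and gives $X>12.79$. Thus $\langle\mu\rangle\ge11.827B^2$.

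The lower bound on $J$ in Eq. (S6) increases with $\langle\mu\rangle$ in this range, so $J\ge8.41B^2$. Together with Eq. (S4), this gives $\gamma\le1.265^2/8.41<0.191$, which completes the proof.

For $w=8$ ML, $\kappa_m$ is replaced by $\kappa_{2m}$. The same steps give $|f|\le0.441B$ and $J\ge12.2B^2$, so $\gamma<0.016$.

For the short-period Wiggle Well, $n$ and $\rho$ are almost uniform, and $|\Delta_0|\le E_{\rm Ge}\kappa(2k_0)B$. Hence $R^2/h\lesssim[E_{\rm Ge}\kappa(2k_0)]^2/KX\lesssim0.2\ \mathrm{nm^{-1}}$.

## S2. Periodic cells

Consider Si wells of width $L$ and period $d=M\lambda_1$, with one well centered at $z=0$. Let $Q=2\pi/d$ and $\varphi_0\propto\sum_ma_me^{imQz}$, with $a_0=1$ and $a_{-m}=a_m$. At zero field, Eq. (6) becomes

$$
a_m=\frac{\sum_{k\ne m}W_{|m-k|}a_k}{m^2+2\sum_{k\ge1}W_ka_k},\qquad
W_m=\frac{V_0\,\kappa(mQ)}{DQ^2}\,\frac{\sin(\pi mL/d)}{\pi m},\tag{S8}
$$

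for $m\ge1$. The energy and form factor are

$$
E=V_0\Big(1-\frac Ld\Big)-2DQ^2\sum_{k\ge1}W_ka_k,\qquad
f=\frac{\sum_ma_ma_{M-m}}{\sum_ma_m^2}.\tag{S9}
$$

Table S1 lists the solutions. Near each one, Eq. (S8) is a contraction in the norm $\sum_{m\ge1}|a_m|$, with constant below 1/2. The error of a row is therefore at most twice the change found on substituting it. Every solution is positive, so it is the ground state.

**Table S1.** Cell solutions. The densities $\rho_0$ and $\rho_b$, in nm⁻¹, refer to the well and barrier centers, for unit probability per cell. The last row has $w=8$ ML.

| $M$ | $L$ (nm) | $10^4\times(a_1,a_2,\dots)$ | $E$ (meV) | $f$ | $J$ | $\gamma$ | $\rho_0$ | $\rho_b$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.998 | 529, −12, −1 | 63.85 | 0.1050 | 0.0770 | 0.143 | – | – |
| 2 | 1.278 | 2823, 347, −5, −16, −2, 1 | 79.79 | 0.1279 | 0.0650 | 0.252 | 0.715 | 0.0682 |
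| 2 | 1.437 | 2816, 265, −31, −14, 1, 1 | 70.23 | 0.1125 | 0.0498 | 0.254 | 0.698 | 0.0657 |
| 2 | 1.597 | 2751, 174, −47, −8, 3, 1 | 61.81 | 0.0937 | 0.0385 | 0.228 | 0.674 | 0.0658 |
| 2 | 1.757 | 2639, 82, −51, 0, 3, 0 | 54.39 | 0.0732 | 0.0303 | 0.177 | 0.647 | 0.0682 |
| 3 | 1.358 | 5075, 1436, 309, 19, −25, −15, −4 | 79.14 | 0.1339 | 0.0801 | 0.224 | 0.745 | 0.0063 |
| 3 | 1.561 | 5125, 1335, 204, −29, −34, −10, 1 | 68.06 | 0.1112 | 0.0551 | 0.224 | 0.719 | 0.0054 |
| 3 | 1.765 | 5091, 1181, 94, −62, −28, 0, 5 | 58.87 | 0.0854 | 0.0381 | 0.192 | 0.687 | 0.0050 |
| 3 | 2.036 | 4951, 925, −33, −72, −8, 9, 3 | 49.00 | 0.0515 | 0.0236 | 0.113 | 0.643 | 0.0050 |
| 2 | 1.597 | 2136, 117, −6, −1 | 74.10 | 0.0630 | 0.0833 | 0.048 | – | – |

We evaluate $J$ by the trapezoidal rule, with spacing $\lambda_1/6$ or finer. The rule converges exponentially because the integrand is periodic and analytic.

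For the row used in Eq. (5), the values of $n(1-n)(\sum_ma_me^{imQz})^4$ at $Qz=0,\pi/6,\dots,\pi$ are 0.0200, 0.0550, 0.1451, 0.1236, 0.0448, 0.0178 and 0.0124. Their trapezoidal mean is 0.0671. Dividing by $(\sum_ma_m^2)^2=1.346$ gives $J=0.0498$.

The $M=3$ wells are nearly isolated, since their overlap is below 1%. The row with $L=2.036$ nm therefore provides a check against Ref. [11]. It gives $\sigma_\Delta=119$ μeV, compared with the reported 118 μeV. With $\beta_0=8.2$ meV nm, it gives a Dresselhaus coefficient $\beta_0f=0.42$ meV nm, compared with the reported 0.43 meV nm. Interpolating the $M=3$ rows gives the optimized single well in Table I.

## S3. Finite stacks

### Joining the cells

Each symmetric cell solution has zero slope at the well center and at the barrier center. Half-cells can therefore be rescaled and joined at those points, provided they have the same total energy. The joined function has no nodes, so it is the ground state of the stack.

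We place the joints inside the wells at $z_j=2\lambda_1(j-1)$. The local energies must then be $E_j=E_1-eF_zz_j$. Inner half-cells are taken from the $M=2$ family, and the two outer half-cells from the $M=3$ family.

For the outer half-cells, the zero-slope condition must be replaced by decay into the barrier, with constant $k_b=\sqrt{(V_0-E)/D}$. The decaying solution has half the amplitude of the periodic one at the cell boundary. Their Wronskian then gives an energy shift $Dk_b\rho_b$, to first order in the overlap. The $M=3$ energies become 79.54, 68.43, 59.22 and 49.37 meV.

Choosing $E_1=79.54$ meV and interpolating Table S1 gives Table S2.

**Table S2.** Half-cell parameters. Each half-cell contains a Si layer of thickness $L/2$, and $I=J/d$ is in nm⁻¹.

| $j$ | $E_j$ (meV) | Inner $L$ (nm) | Inner $f$ | Inner $I$ | Outer $L$ (nm) | Outer $f$ | Outer $I$ |
|---|---|---|---|---|---|---|---|
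| 1 | 79.54 | 1.282 | 0.1276 | 0.0202 | 1.358 | 0.1339 | 0.0167 |
| 2 | 73.15 | 1.386 | 0.1179 | 0.0170 | 1.470 | 0.1217 | 0.0136 |
| 3 | 66.76 | 1.501 | 0.1054 | 0.0141 | 1.595 | 0.1071 | 0.0108 |
| 4 | 60.38 | 1.626 | 0.0900 | 0.0115 | 1.737 | 0.0892 | 0.0084 |

Within a symmetric cell, the field is an odd perturbation. It leaves $E$, $I$ and the real part of $f$ unchanged at first order. The expansion parameter is the field energy across a well, a few meV, divided by the internal level spacing of order 100 meV.

The field does change the amplitude across a cell. Writing the perturbed envelope as $\varphi_0(1+g)$ gives $D(\rho g')'=eF_zz\rho$, with $g'(\pm\lambda_1)=0$. Therefore

$$
g(\lambda_1)-g(-\lambda_1)=-\frac{2eF_z}{D}\int_0^{\lambda_1}\frac{dz}{\rho(z)}\int_z^{\lambda_1}z'\rho(z')\,dz'\approx-0.055,\tag{S10}
$$

where we have used the cell with $L=1.437$ nm. The slight asymmetry of the end wells, and the mismatch of sigmoid tails at the joints, shift the local energies by less than 0.1 meV. We neglect these shifts.

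Continuity now fixes the half-cell probabilities $\pi_i$. An inner half of well $j$ has $\pi_i\propto e^{-0.11j}/\rho_b$. An outer half has the weight of the adjoining inner half, multiplied by $\rho_0^{\rm inner}/\rho_0^{\rm outer}$. For four wells, from top to bottom,

$$
\pi_i=0.138,\ 0.144,\ 0.133,\ 0.133,\ 0.121,\ 0.121,\ 0.107,\ 0.103.
$$

Since $e^{2ik_1z_j}=1$ for every well, the real parts of the form factors add. Dropping the imaginary part can only underestimate $|\Delta_0|$. We obtain

$$
|\Delta_0|\approx C_1\varepsilon_{xy}\sum_i\pi_if_i=0.331\ \text{meV},\qquad
\sigma_\Delta=\Big(2K\sum_i\pi_i^2I_i\Big)^{1/2}=0.106\ \text{meV}.\tag{S11}
$$

The two- and three-well results follow in the same way, by ending the stack at $j=2$ or $j=3$.

### Gap and sensitivity

To estimate the tolerances, we treat the stack as a chain of identical sites with a uniform ground state. We match its hopping $t$ to the effective mass at the bottom of the miniband:

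$$
t=\frac{D}{d^2\langle\rho\rangle\langle\rho^{-1}\rangle}=2.1\ \text{meV},\qquad
E_g\approx2t\,[1-\cos(\pi/N)].\tag{S12}
$$

On-site errors $\delta_j$, with mean $\bar\delta$, change the amplitudes by fractions $c_j$. To first order,

$$
t\,(c_{j+1}-c_j)=\sum_{i\le j}(\delta_i-\bar\delta).\tag{S13}
$$

The variance $\sigma_\Delta^2$ is then multiplied by $1+4\,\mathrm{Var}(c)$. For $N=2,3,4$, a field error $\delta F$ gives $4\,\mathrm{Var}(c)=(0.25,\,2.7,\,14.5)\,(e\,\delta F\,d/t)^2$. Independent errors of rms size $\delta_{\rm rms}$ give $(0.5,\,1.5,\,3.25)\,(\delta_{\rm rms}/t)^2$ on average. Setting these equal to 0.1, and using $|dE/dL|\approx55$ meV/nm, gives Table II.

Alloy disorder itself produces $\delta_{\rm rms}\approx\sqrt2\,\sigma_j\approx0.3$ meV [11]. This second-order effect lowers $R$ by about 3% for four wells.

For two sites with detuning $\delta_{12}$, the chain is solvable exactly, with $\sum_jp_j^2=1-2t^2/(\delta_{12}^2+4t^2)$. Then $R$ remains above 2 for $|\delta_{12}|\lesssim3.4$ meV, which corresponds to a field error of about 1 mV/nm.
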